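\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{latexsym,amscd,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}

\title[The integral Hirzebruch problem]{Chern numbers of diffeomorphic projective varieties: the integral Hirzebruch problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all differences that occur between the Chern numbers of orientation-preservingly
diffeomorphic smooth projective varieties of dimension $n\geq 3$. The Euler number and the oriented
bordism class are the only constraints, even for simply connected varieties with ample canonical
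bundle. This solves the oriented form of Hirzebruch's 1954 problem over the integers, modulo any
integer, and for polynomials in the Chern numbers.
\end{abstract}

\maketitle

\section{Introduction}

Problem~31 on Hirzebruch's list~\cite{Hir} of 1954 asks how much of the information contained in the
Chern and Hodge numbers of a smooth projective variety is topological. The first diffeomorphic
varieties with distinct Chern numbers were found by Borel and Hirzebruch~\cite{BH}. Half a century
later Kotschick showed, in dimensions $3$ and $4$ in~\cite{K1} and then in all dimensions
in~\cite{K2,K3}, that a rational linear combination of Chern numbers is invariant under
orientation-preserving diffeomorphisms only if it is a combination of the Euler number and the
Pontryagin numbers. Kotschick and Schreieder~\cite{KS} extended this to combinations of Chern and
Hodge numbers. For the Hodge numbers alone they worked over $\Z$, but their results involving Chern
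numbers, like the earlier ones, are linear and rational. They do not say whether some congruence, or
some non-linear expression in the Chern numbers, is an unexpected topological invariant. The proofs
use projective bundles, and so they also leave aside the varieties with ample canonical bundle. For these
the Chern numbers satisfy Yau's inequality~\cite{Y}, and in dimensions $3$ and $4$ they take only
finitely many values on a given manifold, see~\cite{K1}.

Here we answer these questions by determining exactly which differences of Chern numbers occur on a fixed oriented manifold.
Let $n\geq 3$, and let $\alpha_0,\ldots,\alpha_k$ be complex cobordism classes of
complex dimension $n$ having the same Euler, Pontryagin and Stiefel--Whitney numbers. We prove that there is a closed simply
connected oriented manifold with projective structures $X_0,\ldots,X_k$, all with ample canonical bundle, such that
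$$
[X_i]-[X_j]=\alpha_i-\alpha_j \qquad\text{for all } i,j \ ;
$$
see Theorem~\ref{t:main}. The conditions on the $\alpha_i$ are necessary. It follows that an additive
invariant formed from the Chern numbers, with values in any abelian group, is an oriented diffeomorphism invariant
of projective varieties if and only if it depends only on the Euler number and the oriented bordism class.
Together with~\cite{KS} this gives the integral solution of Hirzebruch's problem for Chern and Hodge numbers jointly
(Theorem~\ref{t:additive}). We also find all invariant polynomials in the Chern numbers (Theorem~\ref{t:poly}).
We do not address the different question, studied in~\cite{CT,ST}, of whether a Chern number can take infinitely many values on one manifold.

The basic way to change a stably complex structure without changing the manifold is to replace a line
bundle summand $L$ of the tangent bundle by its conjugate. We imitate this operation algebraically. Replacing a
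homogeneous coordinate by the cusp $z^q=w^{q-1}$ changes a complete intersection, up to bordism, by a normal map of degree
one. We show that an integral combination of these normal invariants equals the normal invariant of complex
conjugation, which is trivial from the real point of view. Kreck's surgery theory~\cite{Kr} then produces diffeomorphisms.
Finally, we carry out the construction over a blown-up projective space, where contributions from different points can be
added, and this gives exact control of the Chern numbers.

Several ingredients have precedents. Diffeomorphic complete intersections with different Chern classes go
back to Libgober and Wood~\cite{LW}. Complete intersections are studied through surgery theory in~\cite{Kr}, and through the
normal invariants of power maps of line bundles by Crowley and Nagy~\cite{CN}. Our equivariant maps of degree one are of the kind
used by Meyerhoff and Petrie~\cite{MP}, and the profinite approximation in Section~\ref{s:conj} is in the spirit of Sullivan's proof of the
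Adams conjecture~\cite{Su}. Blow-ups were used to adjust complex cobordism classes by Wilfong~\cite{Wi}.

\section{Preliminary results}

\subsection{Complex cobordism}

We use the following standard facts, see~\cite{BP,St}. A class in $\Omega^U_{2n}$ is determined by its Chern numbers.
The ring $\Omega^U_*$ is polynomial, with one generator $y_j\in\Omega^U_{2j}$ for each $j\geq 1$. A class can serve as $y_j$
if and only if its Milnor number $s_j$ is $\pm p$ when $j+1$ is a power of a prime $p$, and $\pm 1$ otherwise. The ring is also generated by the Milnor
hypersurfaces, of bidegree $(1,1)$ in $\C P^u\times\C P^v$. Classes in $\Omega^{SO}_*$ are determined by Pontryagin and Stiefel--Whitney numbers.

Let $\varphi(t)=t+b_1t^2+b_2t^3+\ldots$, with $b_j\in\Omega^U_{2j}\otimes\Q$, be the exponential of the formal group law of complex
cobordism. Let $\Theta$ be the multiplicative characteristic class with $\Theta(L)=t/\varphi(t)$ for a line bundle with $c_1(L)=t$.
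In formulae we use the same letter for a line bundle and its first Chern class. For a stably complex manifold $M$, the transverse zero set
$D$ of a section of $L$, and any cohomology class $\Xi$, we have
\begin{equation}\label{eq:Theta}
[M]=\int_M\Theta(TM) \ ,\qquad \int_D\Theta(TD)\,\Xi=\int_M\Theta(TM)\,\varphi(L)\,\Xi \ .
\end{equation}

Call a power series {\it integral} if it has the form $\sum_{j\geq 0} c_j\varphi(t)^j$ with $c_j\in\Omega^U_{2j}$. For every integer $d$
the series $\varphi(dt)/\varphi(t)$ is integral, with constant term $d$. In particular, so is
$$
\rho(t)=\Theta(L-\bar L)=-\frac{\varphi(-t)}{\varphi(t)}=1+\sum_{j\geq 1}a_j\varphi(t)^j \ ,\qquad a_j\in\Omega^U_{2j} \ ,
$$
with constant term $1$. For $q\geq 2$ and $p=q-1$ put
$$
\Gamma_q(t)=\Theta(L^p+L^q-L-L^{pq})=\frac{\varphi(pqt)}{\varphi(pt)}\cdot\frac{\varphi(t)}{\varphi(qt)} \ .
$$
The right-hand side is integral after inverting $q$, and by symmetry it is integral after inverting $p$. Thus $\Gamma_q$ is integral, with constant term $1$.

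For a power series $u$ and a class $\zeta=[Z,L]\in\Omega^U_{2n}(\C P^\infty)$ write $\langle u,\zeta\rangle=\int_Z\Theta(TZ)u(L)$.

\begin{lem}\label{l:onto}
If $u$ is integral with constant term $1$, then
$$
\Omega^U_{2n}(\C P^\infty)\longrightarrow\bigoplus_{j=0}^n\Omega^U_{2n-2j} \ ,\qquad
\zeta\longmapsto\big(\langle u\varphi^j,\zeta\rangle\big)_{j}
$$
is surjective.
\end{lem}
\begin{proof}
The values are integral classes by~\eqref{eq:Theta}. For $\zeta=[Z\times\C P^e,\OO(1)]$ the components with $j>e$ vanish, and the component with $j=e$ is $[Z]$.
\end{proof}

The next lemma is presumably known to experts.
\begin{lem}\label{l:kernel}
The kernel of $\Omega^U_*\longrightarrow\Omega^{SO}_*$ is the ideal $I=(a_1,a_2,\ldots)$.
\end{lem}
\begin{proof}
For $\zeta=[Z,L]$ the class $\langle\rho,\zeta\rangle$ is represented by the oriented manifold $Z$ with the stably complex structure $TZ+L-\bar L$.
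Hence $\langle\rho-1,\zeta\rangle$ is in the kernel, and by Lemma~\ref{l:onto} so is every $a_j$.

Let $j$ be odd. Modulo decomposable elements $a_j\equiv -2b_j$, and $[M]\equiv -s_j(M)b_j$ for $M$ of complex dimension $j$. Therefore $s_j(a_j)=2$.
If $j+1$ is a power of $2$, we can take $y_j=a_j$. Let $I_0\subset I$ be the ideal generated by these classes. By Milnor's theorem~\cite{Mi}
the image of $\Omega^U_*$ in the unoriented bordism ring is the subring of squares. This is a polynomial algebra over $\Z/2$ with generators in the same degrees
as those of $\Omega^U_*/(2,I_0)$. Counting dimensions, we see that the kernel of the map to unoriented bordism is $(2,I_0)$.

For the remaining odd $j$ it follows that $a_j\equiv 2y_j$ modulo $I_0$, for some class $y_j$. The elements of $I_0$ in this degree are decomposable, so
$s_j(y_j)=1$. Since $j+1$ is not a prime power, $y_j$ can be used as a generator, and $2y_j\in I$.

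Now let $\alpha$ be in the kernel. Modulo $I_0$, write it as a polynomial in the $y_j$ with $j+1$ not a power of $2$. In $\Omega^{SO}_*\otimes\Q$ the $y_j$ with
$j$ odd vanish, and those with $j$ even are algebraically independent. So every monomial that occurs contains a $y_j$ with $j$ odd. Since $\alpha\in(2,I_0)$,
all coefficients are even. Thus $\alpha\in I$.
\end{proof}

\subsection{Normal invariants}\label{ss:normal}

Let $\BB$ be a connected finite complex. Consider triples $(V,W,g)$, where $V$ and $W$ are complex vector bundles of the same rank over $\BB$, and
$g\colon V\longrightarrow W$ is a proper fiber-preserving map of degree one on each fiber. Up to isomorphism, proper homotopy, and addition of identity maps, these
triples form the abelian group $[\BB,G/U]$ under direct sum. This is the degree zero part of a cohomology theory, represented by a connected spectrum with
finitely generated homotopy groups~\cite{BV}. Using oriented real bundles, one obtains $[\BB,G/O]$. There are homomorphisms from $[\BB,G/U]$ to
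$[\BB,G/O]$ and to $K(\BB)$, the latter given by $V-W$.

Let $\xi$ be an oriented virtual bundle over $\BB$. A {\it $\xi$-manifold} is a closed manifold $M$ with a map to $\BB$ and a stable isomorphism of
$TM$ with the pullback of $\xi$. Given a triple $\gamma=(V,W,g)$, pull it back to $M$, make $g$ transverse to the zero section, and let $\gamma\cdot M$ be the preimage of the zero
section. This is the usual construction of a normal map, see~\cite{Br}, and it has the following properties:
\begin{enumerate}
\item[(N1)] $\gamma\cdot M$ is a $(\xi+V-W)$-manifold, representing the same class in $H_*(\BB;\Z)$ as $M$.
\item[(N2)] If $\gamma$ and $\gamma'$ have the same class in $[\BB,G/O]$, then there is a stable isomorphism $V-W\cong V'-W'$ of oriented real bundles
under which $\gamma\cdot M$ and $\gamma'\cdot M$ are bordant.
\end{enumerate}

A map is called $n$-connected if it is bijective on $\pi_j$ for $j<n$ and surjective on $\pi_n$. Our diffeomorphisms come from the following result.
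\begin{thm}[Kreck~\cite{Kr}, Theorem~D]\label{t:Kreck}
Let $\BB$ be simply connected and $n\geq 3$. Let $M$ and $M'$ be bordant $\xi$-manifolds of dimension $2n$ with the same Euler characteristic, whose maps to
$\BB$ are $n$-connected. If $n$ is even, assume that $S^n\times S^n$ is a connected summand of $M$. Then $M$ and $M'$ are orientation-preservingly diffeomorphic.
\end{thm}
In the terminology of~\cite{Kr}, the manifolds have bordant normal $(n-1)$-smoothings in the Moore--Postnikov factorisation of $-\xi\colon\BB\longrightarrow BSO$.

\section{Complex conjugation}\label{s:conj}

Let $\C_m$ be the representation of $S^1$ of weight $m$. For $q\geq 2$ and $p=q-1$ consider the equivariant map
\begin{equation}\label{eq:g}
g_q\colon\C_p\oplus\C_q\longrightarrow\C_1\oplus\C_{pq} \ ,\qquad g_q(z,w)=(\bar z w,\ z^q-w^p) \ .
\end{equation}
It is weighted homogeneous for positive real scalars and vanishes only at the origin, so it is proper. The zero set of the second component is the cusp
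$(t^p,t^q)$, on which the first component equals $t|t|^{2p}$. Hence $g_q$ has degree one. For a Hermitian line bundle $L$ we obtain a class
$$
\gamma_q(L)=[L^p\oplus L^q,\ L\oplus L^{pq},\ g_q]\in[\BB,G/U] \ .
$$
We have $\gamma_2(L)=0$, because $g_2$ can be deformed through proper equivariant maps first to $(|z|^2z,z^2-w)$ and then to $(z,-w)$.

Complex conjugation $c(z,w)=(\bar z,\bar w)$ defines another class
$$
\kappa(L)=[\bar L\oplus\C,\ L\oplus\C,\ c]\in[\BB,G/U] \ .
$$
Since $c$ is real linear and orientation-preserving, $\kappa(L)$ maps to zero in $[\BB,G/O]$.

\begin{prop}\label{p:conj}
For every $m$ there are integers $q_1,\ldots,q_\ell$ and $q_1',\ldots,q_\ell'$, all at least $2$, such that for the hyperplane bundle $L$ on $\C P^m$
\begin{equation}\label{eq:conj}
\sum_{j=1}^\ell\gamma_{q_j}(L)-\sum_{j=1}^\ell\gamma_{q'_j}(L)=\kappa(L)\qquad\text{in } [\C P^m,G/U] \ .
\end{equation}
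\end{prop}
\begin{proof}
The group $\mathcal N=[\C P^m,G/U]$ is finitely generated. We show that for every positive integer $a$ there is a $q$ with $\gamma_q(L)-\kappa(L)\in a\mathcal N$.
The class of $\kappa(L)$ in the quotient of $\mathcal N$ by the subgroup generated by the $\gamma_q(L)$ is then divisible by every integer, and so vanishes.
The two sums can be given the same length by adding copies of $\gamma_2(L)$.

Let $\mu_e\subset S^1$ be the subgroup of order $e$, and let $S_e=S^{2m+1}/\mu_e\longrightarrow\C P^m$ be the lens space. We claim that for suitable $e$ the kernel of
$\mathcal N\longrightarrow[S_e,G/U]$ is contained in $a\mathcal N$. Let $E$ be the spectrum of $G/U$, and let $E'$ be obtained from the cofiber of multiplication by $a$
on $E$ by killing the homotopy groups above degree $2m$. Then $E'$ has finitely many non-zero homotopy groups, all finite. For dimension reasons
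$$
\mathcal N/a\mathcal N\subset E'^0(\C P^m)=E'^0(\C P^\infty) \ ,\qquad E'^0(S_e)=E'^0(B\mu_e) \ .
$$
Let $\mu_\infty$ be the union of the $\mu_e$. The map $B\mu_\infty\longrightarrow\C P^\infty$ is an isomorphism on cohomology with finite coefficients, and hence on
$E'$-cohomology. All groups $E'^j(B\mu_e)$ are finite, so $E'^0(\C P^\infty)=\varprojlim E'^0(B\mu_e)$. This group is finite, and therefore injects into
$E'^0(B\mu_e)$ for some $e$. The claim follows.

It remains to find $q$ such that $\gamma_q(L)$ and $\kappa(L)$ agree on $S_e$. Take $q$ divisible by $e$. As maps of $\mu_e$-representations, $g_q$ and $c$ then both go from
$\C_{-1}\oplus\C_0$ to $\C_1\oplus\C_0$. The composition $c^{-1}g_q$ has degree $1$. The fixed subspace of each non-trivial subgroup is $\C_0$, and there the composition is
$w\mapsto-\bar w^{q-1}$, of degree $1-q$. By Segal's theorem~\cite{Se}, stable equivariant self-maps of a representation sphere are classified by the Burnside ring,
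through their degrees on fixed subspaces. Thus $c^{-1}g_q$ represents
$$
1-\frac qe\,(e-[\mu_e]) \ ,
$$
where $[\mu_e]$ is the class of the free orbit. Passing to associated bundles gives a homomorphism from the Burnside ring to the stable cohomotopy ring $\pi^0(S_e)$. It takes
$e-[\mu_e]$ into the subgroup of elements of degree zero, which is finite. If $q/e$ is a multiple of the order of this subgroup, then $g_q$ and $c$ are stably fiber homotopic
over $S_e$, as required.
\end{proof}

\section{Weighted complete intersections}\label{s:wci}

Fix $n\geq 3$ and $k\geq 1$. Choose $q_j$ and $q_j'$ as in Proposition~\ref{p:conj} for $m=n+1$, and let $\bar q$ be the largest of them. Put
$\Gamma=\Gamma_{q_1}\cdots\Gamma_{q_\ell}$. We fix integers
\begin{gather*}
s=(k+1)\ell \ ,\qquad r=n+s \ ,\qquad b\geq\max\{2n+s,\ (n+2)(2n+1)+1\} \ ,\\
N=b+s \ ,\qquad d\geq\max\{\bar q^2,\ 13(\bar q+1)\} \ .
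\end{gather*}
Note that $N\geq 2r$. Let $d_\nu=d$ for $1\leq\nu\leq r$ and $d_\nu=d+1$ for $r<\nu\leq N$.

Let $B$ be a smooth projective variety of dimension $b$ with line bundles $M_0,\ldots,M_k$ and $A_1,\ldots,A_N$. Let $P\longrightarrow B$ be the $\C P^r$-bundle of lines in
$$
U_0=\OO^{\oplus (n+1)}\oplus\bigoplus_{l=0}^kM_l^{\oplus\ell} \ ,
$$
and let $h$ be the dual of the tautological bundle. For $0\leq i\leq k$ define a class in $\Omega^U_{2n}\otimes\Q$ by
\begin{equation}\label{eq:Psi}
\Psi_i(B,M,A)=\int_P\Theta(TP)\prod_{\nu=1}^N\varphi(d_\nu h+A_\nu)\prod_{l=0}^k\Gamma(h+M_l)\cdot\rho(h+M_i) \ .
\end{equation}

\begin{prop}\label{p:wci}
Assume that $B$ is simply connected, and that all $M_l$ and all
$$
A_\nu'=A_\nu\otimes(M_0\otimes\cdots\otimes M_k)^{-d_\nu}
$$
are very ample. Then there are simply connected smooth projective $n$-folds $X_0,\ldots,X_k$ with ample canonical bundles and with the following properties:
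\begin{enumerate}
\item[(i)] $[X_i]=\Psi_i(B,M,A)$.
\item[(ii)] Any two of the $X_i$ with the same Euler characteristic are orientation-preservingly diffeomorphic.
\item[(iii)] $h^{p,q}(X_i)=h^{p,q}(B\times\C P^n)$ for $p+q<n$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $Y=B\times\C P^n$. We write $h$ also for the hyperplane bundles of $\C P^n$ and $\C P^\infty$, and set $L_l=h\otimes M_l$. Let $e=(l,j)$ run over the $s$ pairs with
$0\leq l\leq k$ and $1\leq j\leq\ell$, and put $M_e=M_l$ and $L_e=L_l$. Until the last step we fix $i$. Let $q_e=q_j'$ if $l=i$, and $q_e=q_j$ otherwise, and let $p_e=q_e-1$.

\smallskip
{\it Step 1: the variety $X_i$.}
Let $\mathcal V\longrightarrow Y$ be the total space of $\bigoplus_e(L_e^{p_e}\oplus L_e^{q_e})$, with tautological sections $z_e$ and $w_e$. For general
$f_e\in H^0(Y,L_e^{p_eq_e})$ the equations
\begin{equation}\label{eq:cusp}
z_e^{q_e}-w_e^{p_e}=f_e
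\end{equation}
define a smooth subvariety $Q\subset\mathcal V$ of dimension $b+n+s=N+n$. To compactify it, consider the bundle
$$
U=\OO^{\oplus(n+1)}\oplus\bigoplus_e(M_e^{p_e}\oplus M_e^{q_e})
$$
over $B$, with coordinates $x=(x_0,\ldots,x_n)$, $z_e$, $w_e$ of weights $1$, $p_e$, $q_e$. Its weighted projectivisation contains $\mathcal V$ as the open set $x\neq 0$.
Each $f_e$ is a form in $x$, so~\eqref{eq:cusp} defines a projective variety $\bar Q\supset Q$. The boundary $\bar Q\setminus Q$ is given by $x=0$ and
$z_e^{q_e}=w_e^{p_e}$, and has dimension $b+s-1=N-1$. At each boundary point there is an $e$ for which $z_e$ and $w_e$ are both non-zero.

Let $F_\nu$ be a general weighted homogeneous polynomial of degree $d_\nu$ on $U$ with values in $A_\nu$. The coefficient of each monomial is a section of a very ample bundle on $B$.
Since $d_\nu\geq\bar q^2$, there is for each $e$ a monomial of degree $d_\nu$ in $z_e$ and $w_e$ alone. Therefore these polynomials have no common zero on $\bar Q$.
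They include all polynomials of ordinary degree at most $13$ in the $z_e$ and $w_e$ with suitable coefficients on $Y$. By the choice of $d$, the line bundles in which these coefficients lie
are tensor products of $13$ very ample bundles and a globally generated one. So our linear system embeds $\mathcal V$ into a projective space, and generates $13$-jets at each of its points.

Define $X_i\subset\bar Q$ by $F_1=\cdots=F_N=0$. By Bertini's theorem it misses the boundary, and is a smooth projective $n$-fold. Being compact and contained in
$\mathcal V$, it is finite over $Y$. Its canonical bundle is the pullback of
$$
K_B-(n+1)h+\sum_e(p_eq_e-p_e-q_e)L_e+\sum_\nu A_\nu'+\sum_\nu d_\nu\Big(h+\sum_lM_l\Big) \ .
$$
Here $K_B+\sum A'_\nu$ is nef by Mori's cone theorem, because $N\geq b+1$. We have $p_eq_e-p_e-q_e\geq-1$ and $\sum d_\nu>n+1+s$. Hence the class above is ample on $Y$, and
$K_{X_i}$ is ample.

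\smallskip
{\it Step 2: the map $X_i\longrightarrow Y$ is $n$-connected.}
Let $\sigma=(z_e,w_e)_e$ be the tautological section over $Q$, and let $D$ be its zero set. Then $D$ projects isomorphically to the complete intersection of the $f_e$ in $Y$, and
$D\longrightarrow Y$ is $(b+n-s)$-connected by the Lefschetz theorem.

To compare $D$ with $Q$ we use Bott's argument~\cite{Bo}. Give the $L_e$ metrics of positive curvature on $Y$. The function $|\sigma|^2$ is proper on $Q$. At a point of $Q\setminus D$,
the tangent vectors $v$ with $\nabla_v\sigma=0$ form a complex subspace of dimension at least $\dim Q-2s=b+n-s$. They are horizontal, and so project injectively to $TY$. On this subspace the
Levi form of $\log|\sigma|^2$ is given by the curvature term alone, and is negative definite. Thus the Hessian at every critical point in $Q\setminus D$ has at least $b+n-s$ negative eigenvalues,
and this persists for a small Morse perturbation. Up to homotopy, $Q$ is therefore obtained from $D$ by attaching cells of dimension at least $b+n-s\geq n+2$. It follows that
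$Q\longrightarrow Y$ is bijective on $\pi_j$ for $j\leq n$.

A general hyperplane section of a smooth connected quasi-projective variety of dimension $m$ includes into it by an $(m-1)$-connected map, see~\cite{GM}, Part~II, Section~1.2. Applying this $N$ times
shows that $X_i\longrightarrow Q$ is $n$-connected. So $X_i\longrightarrow Y$ is $n$-connected. In particular $X_i$ is connected and simply connected, and (iii) holds.

\smallskip
{\it Step 3: a summand $S^n\times S^n$.}
Let $n$ be even, and let $X'\subset Q$ be the smooth $(n+1)$-fold defined by $F_1,\ldots,F_{N-1}$. The germ
$$
u_1^2+\cdots+u_{n-1}^2+u_n^3+u_{n+1}^7
$$
has Milnor number $12$, and so is determined by its $13$-jet. Our linear system therefore has a member which cuts out this singularity at some point of $X'$. Choosing the general member $F_N$ close
to a smoothing of it, we can arrange that $X_i$ contains a copy of the Milnor fiber. This is an $(n-1)$-connected stably parallelisable manifold, whose intersection form is even and unimodular, of
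rank $12$ and signature $\pm 8$. The form contains a hyperbolic plane. Since $n\geq 4$, the plane is represented by two embedded spheres with trivial normal bundles, meeting transversely in a single point.
Thus $S^n\times S^n$ is a connected summand of $X_i$.

\smallskip
{\it Step 4: the bordism class of $X_i$.}
Choose Hermitian metrics, and consider the bundles $U$, $U_0$,
$$
W_1=\bigoplus_eM_e^{p_eq_e} \ ,\qquad W_2=\bigoplus_\nu A_\nu
$$
over $B$ as $S^1$-bundles. The weights are $1$ on the trivial summands, $m$ on a summand $M_e^m$, and $d_\nu$ on $A_\nu$. They define bundles on $B\times\C P^\infty$, for which we use the same letters. Put
$$
\xi=TB+U_0-W_2-\C \ ,\qquad \xi_i=TB+U-W_1-W_2-\C \ .
$$
The complex tangent bundle of $X_i$ is stably the pullback of $\xi_i$. Let $X^\circ\subset P$ be the transverse zero set of a smooth section of $\bigoplus h^{d_\nu}\otimes A_\nu$, and regard this section as an
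equivariant map $F^\circ\colon U_0\longrightarrow W_2$, cut off near zero. Then $X^\circ$ is a $\xi$-manifold which does not depend on $i$. We claim that
\begin{equation}\label{eq:bord}
X_i \quad\text{is bordant, as a $\xi_i$-manifold, to}\quad \Big(\sum_e\gamma_{q_e}(L_e)\Big)\cdot X^\circ \ .
\end{equation}

Suppose that a fiber-preserving equivariant map $U\longrightarrow\R\oplus W_1\oplus W_2$ has compact zero set, on which $S^1$ acts freely. After a small equivariant perturbation, the quotient of the zero set is a
$\xi_i$-manifold. A homotopy whose total zero set has the same two properties gives a bordism. Let
$$
G=(G_0,G_1)\colon U\longrightarrow U_0\oplus W_1 \ ,\qquad G_0=(x,\bar z_ew_e) \ ,\qquad G_1=(z_e^{q_e}-w_e^{p_e})
$$
be the sum of the identity in $x$ and the maps~\eqref{eq:g}. With $f=(f_e)$ and $F=(F_\nu)$, the variety $X_i$ arises from the first of the three maps
$$
(|u|^2-1,\ G_1-f,\ F) \ ,\qquad (|u|^2-1,\ G_1,\ F) \ ,\qquad (|G_0|^2-1,\ G_1,\ F^\circ\circ G_0) \ .
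$$
Join consecutive maps by linear homotopies. At a zero of either homotopy we have $u\neq 0$. Either $x\neq 0$, or else $z_e$ and $w_e$ are both non-zero for some $e$. In both cases the stabiliser is trivial. The zero sets are compact,
because $|G_0|$ is proper on the set $G_1=0$.

The zero set of the third map is the preimage under $G$ of the circle bundle over $X^\circ$, which lies in $U_0\oplus 0$. Its quotient by $S^1$ is thus the preimage of the tautological section under the
fiberwise map $G\colon U|_{X^\circ}\longrightarrow(U_0\oplus W_1)|_{X^\circ}$. Shrinking the tautological section to the zero section proves~\eqref{eq:bord}.

\smallskip
{\it Step 5: conclusion.}
Let $\BB$ be the $(2n+2)$-skeleton of $B\times\C P^\infty$. All the manifolds and bordisms above can be mapped to $\BB$, and $X_i\longrightarrow\BB$ is $n$-connected by Step~2. Every line bundle on $\BB$ is
pulled back from $\C P^{n+1}$. So~\eqref{eq:conj} gives
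\begin{equation}\label{eq:eta}
\sum_e\gamma_{q_e}(L_e)=\sum_{l=0}^k\sum_{j=1}^\ell\gamma_{q_j}(L_l)-\kappa(L_i)\qquad\text{in } [\BB,G/U] \ .
\end{equation}
The image of the right-hand side in $[\BB,G/O]$ is independent of $i$. By~\eqref{eq:bord} and (N2), all $X_i$ are bordant for one and the same oriented virtual bundle over $\BB$. Now (ii) follows from Step~3 and Theorem~\ref{t:Kreck}.

Taking the image of~\eqref{eq:eta} in $K(\BB)$, we find that
$$
\Theta(\xi_i)=\Theta(\xi)\prod_l\Gamma(L_l)\cdot\rho(L_i) \ .
$$
By (N1), $X_i$ and $X^\circ$ represent the same homology class. Hence $[X_i]=\int_{X^\circ}\Theta(\xi_i)$, and by~\eqref{eq:Theta} this is the integral~\eqref{eq:Psi}.
\end{proof}

\section{Prescribing the Chern numbers}

We can now state the main result.
\begin{thm}\label{t:main}
Let $n\geq 3$, and let $\mathcal S\subset\Omega^U_{2n}$ be a finite set. There are a class $\theta\in\Omega^U_{2n}$ and simply connected smooth projective $n$-folds $X_\alpha$ with ample
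canonical bundles, indexed by $\alpha\in\mathcal S$, such that:
\begin{enumerate}
\item[(i)] $[X_\alpha]=\alpha+\theta$ for all $\alpha\in\mathcal S$.
\item[(ii)] $X_\alpha$ and $X_\beta$ are orientation-preservingly diffeomorphic if and only if $\alpha$ and $\beta$ have the same Euler number $c_n$ and the same image in $\Omega^{SO}_{2n}$.
\item[(iii)] If $\alpha$ and $\beta$ have the same image in $\Omega^{SO}_{2n}$, then $h^{p,q}(X_\alpha)=h^{p,q}(X_\beta)$ for $p+q\neq n$.
\end{enumerate}
\end{thm}

We keep the constants of Section~\ref{s:wci}, and write $\Psi=(\Psi_0,\ldots,\Psi_k)$. The base $B$ will be obtained by performing the following modification at many points of $\C P^b$.

Blow up a point, with exceptional divisor $P_0\cong\C P^{b-1}$. Choose $2n+1$ general linear subspaces of codimension $n+2$ in $P_0$. They intersect transversely, and by the choice of $b$ they have a common point.
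Blow up their strict transforms one after the other, with exceptional divisors $E_1,\ldots,E_{2n+1}$, and call the result $B_1$. Let $\Lambda\subset\operatorname{Pic}(B_1)$ be the lattice spanned by the divisors contracted by
$B_1\longrightarrow\C P^b$.

The strict transform $\tilde P_0$ of $P_0$ is the blow-up of $P_0$ in the given subspaces. Its fiber over a point of their intersection is
$$
\Pi=(\C P^{n+1})^{2n+1} \ .
$$
This fiber is cut out transversely in $\tilde P_0$ by the $E_j$ and by pullbacks of hyperplanes of $P_0$. The hyperplane class is the restriction of minus the total transform of $P_0$, and $-E_j$ restricts to the hyperplane class of the $j$th
factor of $\Pi$. Thus $\Pi$ is reached from $B_1$ by repeatedly passing to a smooth divisor whose class is restricted from $\Lambda$, and every line bundle on $\Pi$ is restricted from $\Lambda$.

For $\lambda=(M_0,\ldots,M_k,A_1,\ldots,A_N)\in\Lambda^{k+1+N}$ put $\psi(\lambda)=\Psi(B_1,M,A)$. Call $\lambda$ {\it admissible} if all $M_l$ and all $A'_\nu$ are very ample relative to $\C P^b$.

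\begin{lem}\label{l:generate}
The group generated by the $\psi(\lambda)$ with $\lambda$ admissible contains every tuple $(\alpha_0,\ldots,\alpha_k)$ of classes in $\Omega^U_{2n}$ having the same image in $\Omega^{SO}_{2n}$.
\end{lem}
\begin{proof}
We first remove the admissibility condition. There is a relatively very ample $\lambda_0\in\Lambda$ such that $\lambda_0+E$ is relatively very ample for every $E$ in a basis of $\Lambda$. Taking sums, we see that the
relatively very ample classes contain translates of arbitrarily large cubes in $\Lambda$. The function $\psi$ is a polynomial in the coordinates of the $M_l$ and $A_\nu'$. By Newton's interpolation formula, its value at any lattice point is
an integral linear combination of its values on a sufficiently large cube. So the group in question contains $\psi(\lambda)$ for every $\lambda$.

The group $\Omega^U_{2n}(\C P^\infty)$ is generated by classes $\zeta=[Z,L]$, where $Z$ is the product of some $\C P^j$ with at most $n$ Milnor hypersurfaces, and $L$ is the hyperplane bundle of $\C P^j$.
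Such a $Z$ is a complete intersection in $\Pi$. It is therefore reached from $B_1$ by passing to $b-n=N-r$ successive divisors with classes restricted from $\Lambda$, and $L$ extends to an element of $\Lambda$.

Fix $\zeta$ and an index $i$. Let $M_i$ be an extension of $L$, and let $M_l$ be trivial for $l\neq i$. Let $J$ be one of the sets $\{1,\ldots,r\}$ and $\{r+1,\ldots,2r\}$. Enumerate the summands of $U_0$, other than the first trivial
one, as $R_\nu$ with $\nu\in J$, and put $A_\nu=R_\nu^{d_\nu}$ for $\nu\in J$. For the remaining $N-r$ bundles $A_\nu$ take the classes of the divisors cutting out $Z$. Then
$$
\prod_{\nu\in J}\varphi(d_\nu h+A_\nu)=\prod_{\nu\in J}\varphi(h+R_\nu)\cdot\prod_{\nu\in J}\frac{\varphi(d_\nu(h+R_\nu))}{\varphi(h+R_\nu)} \ .
$$
By~\eqref{eq:Theta}, the first product on the right reduces the integral~\eqref{eq:Psi} to the section of $P$ given by the first summand of $U_0$. On this section $h=0$. The factors with $\nu\notin J$ then reduce the integral to $Z$. We obtain
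\begin{equation}\label{eq:values}
\psi_i(\lambda)=\langle u_J\rho,\zeta\rangle \ ,\qquad \psi_l(\lambda)=\langle u_J,\zeta\rangle\quad\text{for } l\neq i \ .
\end{equation}
Here $u_J$ is the product of $\Gamma(t)$, of $\ell$ factors $\varphi(d_\nu t)/\varphi(t)$, and of $r-\ell$ factors $d_\nu$. It is an integral series independent of $\zeta$, with constant term $d^r$ or $(d+1)^r$, according to the choice of $J$.

An integral linear combination $u$ of the two series $u_J$ has constant term $1$. So our group contains the tuples~\eqref{eq:values} with $u$ in place of $u_J$, for all $\zeta\in\Omega^U_{2n}(\C P^\infty)$. By Lemma~\ref{l:onto} the classes
$\beta_j=\langle u\varphi^j,\zeta\rangle$ can be prescribed arbitrarily. The corresponding tuple has $\beta_0+\sum_{j\geq 1}a_j\beta_j$ in position $i$, and $\beta_0$ elsewhere. Since $i$ is arbitrary, Lemma~\ref{l:kernel} completes the proof.
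\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Divide $\mathcal S$ into subsets according to the image in $\Omega^{SO}_{2n}$. Allowing repetitions, list each subset as a tuple $\tau=(\alpha_0,\ldots,\alpha_k)$, with the same $k\geq 1$ for all of them.

Let $\Sigma$ be the set of finite sums of tuples $\psi(\lambda)$ with $\lambda$ admissible. Permuting the $M_l$ permutes the components of $\psi(\lambda)$, so $\Sigma$ is invariant under the symmetric group.
By Lemma~\ref{l:generate} we have $\tau=\tau^+-\tau^-$ with $\tau^\pm\in\Sigma$. The sum $\delta_\tau$ of all permutations of $\tau^-$ is a constant tuple, and both $\delta_\tau$ and $\tau+\delta_\tau$ lie in $\Sigma$. Let $\delta$ be the sum
of the $\delta_\tau$ over all our tuples $\tau$. This is again a constant tuple, and for each $\tau$ we can write
$$
\tau+\delta=\psi(\lambda^1)+\cdots+\psi(\lambda^g)
$$
with admissible $\lambda^1,\ldots,\lambda^g$.

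Let $B$ be obtained by performing the modification described above at $g$ distinct points of $\C P^b$, and let $H$ be the pullback of the hyperplane class. Define each $M_l$ and each $A'_\nu$ on $B$ as the sum of $aH$ and the
corresponding components of $\lambda^1,\ldots,\lambda^g$, placed at the $g$ points. These classes are relatively very ample, and so they are very ample for large $a$. We use the same $a$ for all $\tau$.

After integration over the fibers of $P$, the tuple $\Psi(B,M,A)$ is a fixed linear combination of characteristic numbers of $B$ and its line bundles. Each Chern class of positive degree involved is the sum of a class pulled back from $\C P^b$ and of classes supported near
the $g$ exceptional fibers, and products of summands of different kinds vanish. So $\Psi(B,M,A)$ is the value of $\Psi$ on $\C P^b$, plus one local contribution from each modification. With trivial line bundles, the value on $\C P^b$
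is zero, because $N>r$ and $h^{r+1}=0$. Hence the local contributions are the $\psi(\lambda^j)$. With all $M_l$ and $A_\nu'$ equal to $aH$, the value on $\C P^b$ is a constant tuple $\delta'$, by symmetry. Therefore
$$
\Psi(B,M,A)=\tau+\delta+\delta' \ .
$$
Let $\theta$ be the common entry of $\delta+\delta'$. It does not depend on $\tau$. Proposition~\ref{p:wci} now provides varieties $X_\alpha$ satisfying (i), which shows in particular that $\theta$ is an integral class.
The same proposition gives the ``if'' part of (ii), and, with Serre duality, (iii). The ``only if'' part of (ii) follows from (i).
\end{proof}

\begin{rem}
The translation by $\theta$ cannot be omitted, because an ample canonical bundle forces $(-1)^nc_1^n>0$. By the Aubin--Yau theorem, all the $X_\alpha$ carry K\"ahler--Einstein metrics.
\end{rem}

\section{Topological invariants}

Let $\KK_n\subset\Omega^U_{2n}$ be the subgroup of classes with vanishing Euler number and vanishing image in $\Omega^{SO}_{2n}$. By Theorem~\ref{t:main}, for $n\geq 3$ it is precisely the set of differences $[X]-[X']$
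of orientation-preservingly diffeomorphic projective $n$-folds. To include the Hodge numbers, let $\mathcal{CH}_n$ be the subgroup of $\Z^{(n+1)^2}\oplus\Omega^U_{2n}$ generated by the pairs $((h^{p,q}(X)),[X])$ for
smooth projective $n$-folds $X$. The following is the integral solution of Hirzebruch's problem. For $A=\Z/m$ it determines all topologically invariant linear congruences.

\begin{thm}\label{t:additive}
Let $n\geq 3$, and let $A$ be an abelian group.
\begin{enumerate}
\item[(i)] A homomorphism $\Omega^U_{2n}\longrightarrow A$ is invariant under orientation-preserving diffeomorphisms of smooth projective varieties if and only if it depends only on the Euler, Pontryagin and
Stiefel--Whitney numbers. The same holds if one considers only simply connected varieties with ample canonical bundle.
\item[(ii)] A homomorphism $\mathcal{CH}_n\longrightarrow A$ is invariant under orientation-preserving diffeomorphisms of smooth projective varieties if and only if it depends only on the Betti, Pontryagin and Stiefel--Whitney numbers.
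\end{enumerate}
\end{thm}
\begin{proof}
The conditions are clearly sufficient. For necessity in (i), apply Theorem~\ref{t:main} to $\mathcal S=\{0,\delta\}$ with $\delta\in\KK_n$.

For (ii), let $\epsilon\in\mathcal{CH}_n$ have vanishing Betti numbers and vanishing image in $\Omega^{SO}_{2n}$. Then its signature vanishes as well. We must show that $\epsilon$ is an integral combination of differences of
orientation-preservingly diffeomorphic varieties. Kotschick and Schreieder~\cite{KS} proved that every integral combination of Hodge diamonds with vanishing Betti numbers and signature is an integral combination of differences of the Hodge
diamonds of such varieties. Subtracting, we may assume that $\epsilon=(0,\delta)$. By the Hirzebruch--Riemann--Roch theorem all the genera $\chi_p=\sum_q(-1)^qh^{p,q}$ vanish on $\delta$. In particular, the Euler number does, so $\delta\in\KK_n$.
The varieties $X_0$ and $X_\delta$ of Theorem~\ref{t:main} have the same $\chi_p$ and the same Hodge numbers with $p+q\neq n$. So all their Hodge numbers agree, and their difference is $\epsilon$.
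\end{proof}

There are no further non-linear invariants either:
\begin{thm}\label{t:poly}
Let $n\geq 3$. A polynomial in the Chern numbers with rational coefficients is invariant under orientation-preserving diffeomorphisms of simply connected projective $n$-folds with ample canonical bundle if and only if it is a polynomial in the
Euler and Pontryagin numbers.
\end{thm}
\begin{proof}
Let $\Phi$ be an invariant polynomial, and let $\delta\in\KK_n$. Apply Theorem~\ref{t:main} to $\mathcal S=C\cup(C+\delta)$, where $C$ is a cube in the lattice $\Omega^U_{2n}$ with side longer than the degree of $\Phi$. The polynomial
$\Phi(\alpha+\delta)-\Phi(\alpha)$ vanishes on $C+\theta$, and hence identically. Thus $\Phi$ is invariant under translation by $\KK_n$, and therefore by $\KK_n\otimes\Q$. This is the common kernel of the Euler and Pontryagin numbers. The converse is clear.
\end{proof}

The Pontryagin numbers are invariant under orientation-preserving homeomorphisms by Novikov's theorem, and the Stiefel--Whitney numbers are homotopy invariants. So Theorems~\ref{t:additive} and~\ref{t:poly} also hold with homeomorphisms in
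place of diffeomorphisms.

For three-folds the result is very concrete. The group $\Omega^{SO}_6$ is zero, and $\Omega^U_6$ consists of the triples $(c_1^3,c_1c_2,c_3)\in 2\Z\times 24\Z\times 2\Z$. Given any integers $u_1,v_1,\ldots,u_k,v_k$, there is therefore a closed
simply connected six-manifold with projective structures $X_0,\ldots,X_k$, all with ample canonical bundle, for which
$$
c_1^3(X_i)-c_1^3(X_0)=2u_i \ ,\qquad c_1c_2(X_i)-c_1c_2(X_0)=24v_i \ .
$$
Each six-manifold supports only finitely many pairs $(c_1^3,c_1c_2)$ coming from structures with ample canonical bundle~\cite{K1}. We see that, up to translation, these finite sets contain every possible finite configuration.

If $n$ is odd, then passing to the conjugate complex structure reverses the orientation and preserves the Chern and Hodge numbers. In this case the orientations can be ignored in Theorems~\ref{t:additive} and~\ref{t:poly}. For even $n$ our
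method does not produce orientation-reversing diffeomorphisms, and their effect is known only over $\Q$, see~\cite{K3}.

\begin{prob}
For even $n\geq 4$, determine the subgroup of $\Omega^U_{2n}$ generated by the differences of projective varieties that are diffeomorphic without regard to orientations.
\end{prob}

The reason for the translation in Theorem~\ref{t:main} disappears once the canonical bundle is no longer required to be ample. This leaves the following question.

\begin{prob}
Let $n\geq 3$ and $\alpha,\beta\in\Omega^U_{2n}$ with $\alpha-\beta\in\KK_n$. Can $\alpha$ and $\beta$ themselves be represented by two projective structures on the same connected oriented manifold?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BV}
J.~M.~Boardman and R.~M.~Vogt, {\it Homotopy-everything $H$-spaces}, Bull. Amer. Math. Soc. {\bf 74} (1968), 1117--1122.

\bibitem{BH}
A.~Borel and F.~Hirzebruch, {\it Characteristic classes and homogeneous spaces, II}, Amer. J. Math. {\bf 81} (1959), 315--382.

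\bibitem{Bo}
R.~Bott, {\it On a theorem of Lefschetz}, Michigan Math. J. {\bf 6} (1959), 211--216.

\bibitem{Br}
W.~Browder, {\sl Surgery on simply-connected manifolds}, Springer Verlag 1972.

\bibitem{BP}
V.~M.~Buchstaber and T.~E.~Panov, {\sl Toric topology}, Amer. Math. Soc. 2015.

\bibitem{CT}
P.~Cascini and L.~Tasin, {\it On the Chern numbers of a smooth threefold}, Trans. Amer. Math. Soc. {\bf 370} (2018), 7923--7958.

\bibitem{CN}
D.~Crowley and C.~Nagy, {\it The smooth classification of $4$-dimensional complete intersections}, Geom. Topol. {\bf 29} (2025).

\bibitem{GM}
M.~Goresky and R.~MacPherson, {\sl Stratified Morse theory}, Springer Verlag 1988.

\bibitem{Hir}
F.~Hirzebruch, {\it Some problems on differentiable and complex manifolds}, Ann. of Math. {\bf 60} (1954), 213--236.

\bibitem{K1}
D.~Kotschick, {\it Chern numbers and diffeomorphism types of projective varieties}, J. Topol. {\bf 1} (2008), 518--526.

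\bibitem{K2}
D.~Kotschick, {\it Characteristic numbers of algebraic varieties}, Proc. Natl. Acad. Sci. USA {\bf 106} (2009), 10114--10115.

\bibitem{K3}
D.~Kotschick, {\it Topologically invariant Chern numbers of projective varieties}, Adv. Math. {\bf 229} (2012), 1300--1312.

\bibitem{KS}
D.~Kotschick and S.~Schreieder, {\it The Hodge ring of K\"ahler manifolds}, Compos. Math. {\bf 149} (2013), 637--657.

\bibitem{Kr}
M.~Kreck, {\it Surgery and duality}, Ann. of Math. {\bf 149} (1999), 707--754.

\bibitem{LW}
A.~S.~Libgober and J.~W.~Wood, {\it Differentiable structures on complete intersections, I}, Topology {\bf 21} (1982), 469--482.

\bibitem{MP}
A.~Meyerhoff and T.~Petrie, {\it Quasi equivalence of $G$ modules}, Topology {\bf 15} (1976), 69--75.

\bibitem{Mi}
J.~Milnor, {\it On the Stiefel--Whitney numbers of complex manifolds and of spin manifolds}, Topology {\bf 3} (1965), 223--230.

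\bibitem{ST}
S.~Schreieder and L.~Tasin, {\it Algebraic structures with unbounded Chern numbers}, J. Topol. {\bf 9} (2016), 849--860.

\bibitem{Se}
G.~B.~Segal, {\it Equivariant stable homotopy theory}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2, 59--63.

\bibitem{St}
R.~E.~Stong, {\sl Notes on cobordism theory}, Princeton Univ. Press 1968.

\bibitem{Su}
D.~Sullivan, {\it Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. {\bf 100} (1974), 1--79.

\bibitem{Wi}
A.~Wilfong, {\it Toric polynomial generators of complex cobordism}, Algebr. Geom. Topol. {\bf 16} (2016), 1473--1491.

\bibitem{Y}
S.-T.~Yau, {\it Calabi's conjecture and some new results in algebraic geometry}, Proc. Natl. Acad. Sci. USA {\bf 74} (1977), 1798--1799.

\end{thebibliography}

\end{document}
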